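\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\vp}{\varphi}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\antens}{\tilde{\otimes}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
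\newcommand{\fz}{\mathfrak{z}}
\newcommand{\zexc}{z_{\mathrm{exc}}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Base changes that test flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamus and Seyedinejad showed that flatness over an irreducible analytic germ $Y$ is equivalent to the absence of torsion after pull-back by the blowing-up of the base point. We study which morphisms $Z\to Y$ can replace the blowing-up. If $Z$ is normal and $Y$ is arbitrary, or if $Y$ is smooth and $Z$ satisfies $(S_2)$, they are exactly the morphisms that have a special fibre of codimension one and map each component of $Z$ onto a Zariski dense set. For smooth $Y$ and arbitrary $Z$, codimension has to be replaced by depth. The resulting condition is always necessary, and it is sufficient for all $Z$ if and only if $\dim Y\leq3$. We also find the exact range of validity of the blowing-up criterion itself, over any analytic germ and over any Noetherian local ring, in every characteristic.
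\end{abstract}
\maketitle


\section{Introduction}
\label{sec:intro}

Over a smooth curve, a module is flat as soon as it is torsion-free. Over a general base this is far from true, but a well chosen base change can restore the equivalence, and so reduce flatness to a condition that is easy to compute. The aim of this paper is to find the base changes with this property.

Let $\K=\R$ or $\C$. Let $\vp:X\to Y$ and $\sigma:Z\to Y$ be morphisms of $\K$-analytic spaces with $\vp(\xi)=\sigma(\zeta)=\eta$, and let $\FF$ be a coherent sheaf on $X$. We write
\[
R=\OO_{Y,\eta},\qquad S=\OO_{Z,\zeta},\qquad F=\FF_\xi,\qquad F_S=F\antens_RS,
\]
where $\antens$ is the analytic tensor product. We denote by $\mm$ the maximal ideal of $R$, and always assume that $n=\dim R>0$.

Adamus and Seyedinejad \cite[Thm.\,1.1]{AS2} proved that, if $R$ is a domain and $\sigma$ is the blowing-up of $\eta$, then $F$ is $R$-flat exactly when the equation $\zexc$ of the exceptional divisor is a non-zerodivisor on $F_S$. Our first result shows that very little of the structure of the blowing-up is needed.

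\begin{theorem}
\label{thm:1}
Suppose that $R$ is a domain, that $S$ is torsion-free over $R$, and that the fibre $\sigma^{-1}(\eta)$ has a component of codimension one at $\zeta$; that is, $\mm S$ lies in a prime $\qq$ of height one. Assume that either
\begin{itemize}
\item[(a)] $Y$ is smooth at $\eta$, or
\item[(b)] the ideal $\mm S_\qq$ is principal (as it is when $Z$ is normal).
\end{itemize}
Then the following conditions are equivalent:
\begin{itemize}
\item[(i)] $F$ is flat over $R$;
\item[(ii)] $F_S$ is torsion-free over $R$;
\item[(iii)] no non-zero element of $F_S$ is annihilated by $\qq$.
\end{itemize}
\end{theorem}

The criterion of \cite{AS2} is a special case of (b). In case (a) the space $Z$ may be non-reduced and arbitrarily singular along the fibre. In both cases $\dim Z$ may be much smaller than $\dim Y$.
\medskip

For finite modules over a regular local ring, Auslander \cite{Au} and Lichtenbaum \cite{Li} proved that the factors of a torsion-free tensor product are Tor-independent. It follows that tensoring a non-free module with a module of depth one creates torsion. Avramov and Iyengar \cite[Thm.\,2.1]{AI} extended the Tor-independence to modules essentially of finite type over a smooth algebra, so an algebraic counterpart of case (a) is implicit in their work. In the analytic category the same method was developed by Galligo and Kwieci\'nski \cite{GK} and by Adamus, Bierstone and Milman \cite{ABM1}, and carried over to singular bases in \cite{AS1}. There, however, it only produces components with a nowhere-dense image. Such a component need not give torsion, because a holomorphic germ of small rank can have a Zariski dense image, as Osgood \cite{Os} discovered. We shall see that this obstruction is real: the analytic form of the depth-one statement is false.

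The geometric idea that overcomes it in Theorem~\ref{thm:1} is to pull back the \emph{non-flat locus} $N$ of $\FF$. Although $\vp(N)$ may be Zariski dense in $Y$, the set $N$ always satisfies a non-trivial equation whose coefficients come from $Y$, and this equation survives the base change. If the fibre of $\sigma$ is a divisor, a dimension count then shows that $N\times_YZ$ has a component lying over $\eta$. The torsion is found along that component.

\subsection{Main results}

A module is \emph{torsion-free} over $R$ if every non-zerodivisor of $R$ acts injectively on it. We say that $\sigma$ \emph{tests flatness} (at $\zeta$) if, for every choice of $\vp$, $\FF$ and $\xi$, the module $F$ is $R$-flat if and only if $F_S$ is torsion-free over $R$. By $\depth_RS$ we mean the maximal length of an $S$-regular sequence in $\mm$.

\begin{theorem}
\label{thm:main}
\mbox{}
\begin{enumerate}
\item Let $Y$ be arbitrary and let $S$ be normal. Then $\sigma$ tests flatness if and only if $R\to S$ is injective and $\hgt\mm S=1$.
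\item Let $Y$ be smooth. If $\sigma$ tests flatness, then
\begin{equation}
\label{eq:star}
S\text{ is torsion-free over }R\quad\text{and}\quad\depth_RS=1.
\end{equation}
Conversely, \eqref{eq:star} implies that $\sigma$ tests flatness in each of the following cases:
\begin{itemize}
\item[(a)] $S$ satisfies Serre's condition $(S_2)$;
\item[(b)] near $\zeta$, the map $\sigma$ (complexified, if $\K=\R$) is flat over the complement of a proper analytic subgerm of $Y_\eta$;
\item[(c)] $n\leq3$.
\end{itemize}
\item For every $n\geq4$ there is a morphism $\sigma:Z\to\K^n$, with $S$ a domain of dimension three, that satisfies \eqref{eq:star} and does not test flatness.
\end{enumerate}
\end{theorem}

By generic flatness, case (2b) includes all germs of algebraic morphisms and of proper holomorphic maps. We do not have a condition to replace \eqref{eq:star} for general $Z$ when $n\geq4$. For singular $Y$ and non-normal $Z$, a divisorial fibre is not enough: over \emph{every} singular Cohen--Macaulay domain $R$, Theorem~\ref{thm:1} fails without (b) (Example~\ref{ex:CM}).

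One consequence is that the $n$ variables of the blowing-up can be replaced by two.

\begin{corollary}
\label{cor:plane}
Let $Y=\K^n$, $\eta=0$, and let $\lambda_1,\dots,\lambda_n\in\R$ be linearly independent over $\Q$. Then
\[
(u,v)\mapsto(ue^{\lambda_1v},\dots,ue^{\lambda_nv})
\]
tests flatness at the origin. More generally, flatness over any reduced irreducible complex germ is tested by a map from $(\C^2,0)$. If $n\geq2$, no map from a germ of smaller dimension tests flatness.
\end{corollary}

Next, we return to the blowing-up, and drop all assumptions on $Y$.

\begin{theorem}
\label{thm:blowup}
Let $\sigma$ be the blowing-up of $\eta$ in an arbitrary $Y$, and let $\zeta\in\sigma^{-1}(\eta)$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] for every $F$, flatness of $F$ is equivalent to $\zexc$ being a non-zerodivisor on $F_S$;
\item[(ii)] $\zeta$ lies on the strict transform of $V(\pp)$ for every associated prime $\pp$ of $R$.
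\end{itemize}
\end{theorem}

Theorems 1.2 and 1.6 of \cite{AS2} are stated without an irreducibility assumption, and they need a hypothesis such as (ii); see Remark~\ref{rem:centres}.

The algebraic criteria of \cite{AS2} are derived from the analytic ones, and are confined to algebras of finite type in characteristic zero. Neither restriction is needed.

\begin{theorem}
\label{thm:alg}
Let $(R,\mm)\to(S,\nn)$ be a local homomorphism of Noetherian local rings, and let $t\in\nn$ be a non-zerodivisor with $\mm S\subset tS$. Consider the conditions:
\begin{itemize}
\item[(i)] the map of completions $\widehat R\to\widehat S$ is injective;
\item[(ii)] for every local homomorphism from $R$ to a Noetherian local ring $A$ and every finite $A$-module $F$, the module $F$ is $R$-flat if and only if $t$ is a non-zerodivisor on $F\otimes_RS$.
\end{itemize}
Then \emph{(i)} implies \emph{(ii)}, and the converse holds if $S$ is essentially of finite type over $R$. If $S$ is the local ring of the blowing-up of $\mm$ at any point $\zeta$ of the exceptional divisor, then \emph{(i)} means that $\zeta$ lies on the strict transform of $V(\pp)$ for every associated prime $\pp$ of $\widehat R$. In particular, every $\zeta$ will do when $\widehat R$ is a domain.
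\end{theorem}

For computations, this takes the following form.

\begin{corollary}
\label{cor:compute}
Let $k$ be any field, and let $F=k[y,x]^q/M$, where $y=(y_1,\dots,y_n)$ and $x=(x_1,\dots,x_m)$. Let $\Lambda$ be $k[c_1,\dots,c_{n-1}]$ or its field of fractions. Let $\widetilde M\subset\Lambda[t,x]^q$ be generated by the image of $M$ under $y\mapsto(c_1t,\dots,c_{n-1}t,t)$, and let $\fa$ be the annihilator of $(\widetilde M:t)/\widetilde M$ in $k[x]$. Then, for a prime $\pp$ of $k[x]$, the module $F_{(y,\pp)}$ is flat over $k[y]$ if and only if $\fa\not\subset\pp$.
\end{corollary}

\subsection{Plan of the paper}

Section~\ref{sec:toolbox} collects the classical results that we use, together with two algebraic lemmas. Theorems~\ref{thm:1} and~\ref{thm:blowup} are proved in Section~\ref{sec:proof}. Section~\ref{sec:testing} contains the proofs of parts (1) and (2) of Theorem~\ref{thm:main} and of Corollary~\ref{cor:plane}. Part (3) is proved in Section~\ref{sec:examples}. The last section treats the algebraic case, and uses no analytic geometry.


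\section{The flattener and the non-flat locus}
\label{sec:toolbox}

We rely on two theorems on analytic flatness.

\begin{theorem}[{Hironaka \cite{H}; see \cite[Thm.\,7.12]{BM}, \cite[\S\,2]{ABM2}}]
\label{thm:flattener}
There is an ideal $P\subset\mm$, the \emph{flattener ideal} of $F$, such that, for every homomorphism $R\to B$ of local analytic $\K$-algebras, $F\antens_RB$ is $B$-flat if and only if $PB=0$.
\end{theorem}

In particular, $F$ is flat exactly when $P=0$, and flatness is stable under analytic base change.

\begin{theorem}[{Frisch \cite{Fr}; see also \cite{Ki}}]
\label{thm:Frisch}
Let $\K=\C$. The set $N(\FF)$ of points of $X$ at which $\FF$ is not flat over $Y$ is closed and analytic. If $Y$ is a manifold and $X$ is second countable, then $\vp(N(\FF))$ has empty interior.
\end{theorem}

We write $N(\sigma)$ for the non-flat locus of $\OO_Z$ over $Y$.

By the \emph{local criterion} we mean the following statement \cite[Thm.\,22.3]{Ma}. Let $J$ be a proper ideal of a ring $B$, and let $M$ be a $B$-module. Suppose that $J$ is nilpotent, or that $M$ is finite over $B'$ for a local homomorphism $B\to B'$ of Noetherian local rings. Then $M$ is flat if and only if $M/JM$ is flat over $B/J$ and $J\otimes_BM\to M$ is injective. Equivalently, $M/J^iM$ is flat over $B/J^i$ for all $i$.

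Our first lemma is a variant of the classical descent of flatness over nilpotent thickenings; compare \cite[\S\S\,11.4--11.5]{EGA}.

\begin{lemma}
\label{lem:descent}
Let $B\to D$ be a ring homomorphism, let $M$ be a $B$-module, and let $t\in D$ be a non-zerodivisor on both $D$ and $M_D=M\otimes_BD$. Let $\bb_j\subset B$ be the inverse image of $t^jD$. If $M/\bb_1M$ is flat over $B/\bb_1$, then $M/\bb_jM$ is flat over $B/\bb_j$ for all $j\geq1$.
\end{lemma}

\begin{proof}
Assume the assertion for some $j\geq1$. The ideal $J=\bb_j/\bb_{j+1}$ of $B/\bb_{j+1}$ has square zero. By the local criterion, it suffices to show that $J\otimes_BM\to M/\bb_{j+1}M$ is injective. Its composite with the map to $M_D/t^{j+1}M_D$ factors as
\[
J\otimes_BM\longrightarrow(t^jD/t^{j+1}D)\otimes_BM\cong M_D/tM_D\xrightarrow{\ t^j\ }M_D/t^{j+1}M_D .
\]
The first arrow is injective, because $J\to t^jD/t^{j+1}D$ is an injection of $B/\bb_1$-modules and $M/\bb_1M$ is flat. The second is injective by the assumption on $t$.
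\end{proof}

The second lemma contains a rigidity property of Koszul homology due to Huneke and Wiegand, which is also a key step in \cite[\S\,2]{AI}. We include the short proof.

\begin{lemma}
\label{lem:Koszul}
Let $(B,\nn)$ be a Noetherian local $\C$-algebra, and let $M\neq0$ be a finite $B$-module. Let $g=(g_1,\dots,g_n)$ be elements of $\nn$ such that the Koszul homology $H_1(g;M)$ has finite length.
\begin{enumerate}
\item If $H_1(g;M)\neq0$, then $\depth M<n$.
\item If $\depth M\leq n$, then $\nn$ is an associated prime of $M/(g)M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M_j=M/(g_1,\dots,g_j)M$, and let $\Gamma_j$ be its largest submodule of finite length. Let $j<n$, and let $\rr\neq\nn$ be an associated prime of $M_j$. If $\rr$ contained all the $g_i$, then $g$ would be a regular sequence on $M_\rr$, since $H_1(g;M_\rr)=0$. This is impossible, as $(M_j)_\rr$ has depth zero. So a general $\C$-linear combination of $g_{j+1},\dots,g_n$ avoids all such $\rr$. After successive invertible linear changes of $g$, we may therefore assume that $g_{j+1}$ is a non-zerodivisor on $M_j/\Gamma_j$ for every $j<n$.

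Then $\Gamma_j/g_{j+1}\Gamma_j$ embeds in $M_{j+1}$, so $\Gamma_j\neq0$ implies $\Gamma_{j+1}\neq0$ by Nakayama's lemma. On the other hand, if $\Gamma_0=\dots=\Gamma_{j-1}=0$, then $g_1,\dots,g_j$ is regular on $M$ and $\depth M_j=\depth M-j$. If $\depth M\geq n$, it follows inductively that $g$ is regular, which proves (1). If $\depth M\leq n$, it follows that $\Gamma_j\neq0$ for some $j\leq n$. Hence $\Gamma_n\neq0$, which proves (2).
\end{proof}


\section{Proofs of Theorems~\ref{thm:1} and~\ref{thm:blowup}}
\label{sec:proof}

In Theorem~\ref{thm:1}, if $F$ is flat, then $F_S$ is flat over $S$. Every non-zero element of $R$ is a non-zerodivisor on $S$, and hence on $F_S$. Thus (i) implies (ii). Next, (ii) implies (iii), because $\qq$ contains the image of $\mm\neq0$. It remains to show that (iii) fails when $F$ is not flat.

\subsection{Cartier fibres}

Here we combine Lemma~\ref{lem:descent} with the flattener. The use of the flattener for this purpose goes back to Hironaka, and is also the basis of \cite[\S\,2]{AS1} and \cite{AS2}.

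\begin{proposition}
\label{prop:Cartier}
Let $Y$ and $\sigma$ be arbitrary, let $\qq$ be any prime of $S$, and let $t\in\qq S_\qq$ be a non-zerodivisor with $PS_\qq\subset tS_\qq$. Then $t$ is a zerodivisor on $(F_S)_\qq$ if and only if $PS_\qq\neq0$.
\end{proposition}

\begin{proof}
If $PS_\qq=0$, then $(F_S)_\qq$ is a localization of the flat $S/PS$-module $F_S/PF_S$. So it is flat over $S_\qq$, and $t$ is a non-zerodivisor on it.

Conversely, let $t$ be a non-zerodivisor on $(F_S)_\qq$. Apply Lemma~\ref{lem:descent} to $S\to S_\qq$ and $M=F_S$. We have $M/\bb_jM=F\antens_R(S/\bb_j)$, and by Theorem~\ref{thm:flattener} this is flat over $S/\bb_j$ exactly when $PS\subset\bb_j$. That holds for $j=1$, and hence for all $j$. Therefore $PS_\qq\subset\bigcap_jt^jS_\qq=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1} in case \emph{(b)}]
Let $t$ generate $\mm S_\qq$. This ideal contains a non-zerodivisor, so $t$ is one. If $F$ is not flat, then $P\neq0$, and $PS_\qq\neq0$ because $S$ is torsion-free. By Proposition~\ref{prop:Cartier}, $t$ kills a non-zero element of $(F_S)_\qq$. Since $\dim S_\qq=1$, so does a power of $\qq$. Hence $(0:_{F_S}\qq)_\qq\neq0$.
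\end{proof}

\begin{lemma}
\label{lem:kernel}
Let $(R,\mm)$ be any Noetherian local ring, and let $S'$ be the local ring of the blowing-up of $\mm$ in $\Spec R$ at a point $\zeta$ of the exceptional divisor. Then $R\to S'$ is injective if and only if $\zeta$ lies on the strict transform of $V(\pp)$ for every associated prime $\pp$ of $R$.
\end{lemma}

\begin{proof}
Choose $t\in\mm$ generating $\mm S'$. Then $S'$ embeds in $S'[1/t]$. The latter is a localization of $R[1/t]$, so it equals $U^{-1}R$ for a multiplicative set $U\subset R$. Its primes are the generizations of $\zeta$ outside the exceptional divisor. Thus $\zeta$ lies on the strict transform of $V(\pp)$ exactly when $\pp\cap U=\varnothing$. Finally, $R\to U^{-1}R$ is injective exactly when $U$ meets no associated prime.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
The ring $S$ is faithfully flat over the ring $S'$ of Lemma~\ref{lem:kernel}, as they have the same completion. So (ii) says that $\kk=\ker(R\to S)$ is zero. If $\kk=0$, then (i) follows from Proposition~\ref{prop:Cartier}, with $\qq$ the maximal ideal and $t=\zexc$. If $\kk\neq0$, then $F=R/\kk$ is not flat, while $\zexc$ is a non-zerodivisor on $F_S=S$.
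\end{proof}

\begin{remark}
\label{rem:centres}
Let $\sigma$ be the blowing-up of any subspace through $\eta$ over which $F$ becomes flat, as in \cite[Thm.\,1.2]{AS2}. Then $PS\subset\zexc S$, and by Proposition~\ref{prop:Cartier}, $\zexc$ is a zerodivisor on $F_S$ if and only if $PS\neq0$. Non-flatness of $F$ does not guarantee this. For instance, take $R=\K\{y_1,y_2\}/(y_1y_2)$ and $F=R/(y_1)$. Blow up the origin, and let $\zeta$ lie on the strict transform of the $y_2$-axis. Then $F_S=S=\K\{y_2\}$.
\end{remark}

\subsection{Smooth targets}
\label{subsec:smooth}

Let now $R=\K\{y_1,\dots,y_n\}$. Complexification commutes with $\antens$, and does not affect flatness, depth or height. Nor does it affect torsion-freeness over $R$, as one sees by multiplying a zerodivisor by its conjugate. Replacing $\qq$ by a prime that lies over it, we may therefore assume that $\K=\C$.

A \emph{component} of a finite module over a local analytic algebra is the irreducible germ defined by one of its associated primes. We call an irreducible germ over $Y_\eta$ \emph{dense} if no non-zero element of $R$ vanishes on it. A module is thus torsion-free over $R$ if and only if all its components are dense. (In the language of \cite{ABM1}, dense means not algebraic vertical.)

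Suppose that $F$ is not flat. Let $N$ be the germ of $N(\FF)$ at $\xi$, put
\[
N_0=N\cap\vp^{-1}(\eta),\qquad d=\dim N_0,
\]
and fix an irreducible component $W$ of $N_0$ of dimension $d$. All products below are germs at $(\xi,\zeta)$.

\begin{proposition}
\label{prop:dichotomy}
Let $\qq\supset\mm S$ be a prime with $\depth S_\qq\leq1$, and let $E$ be its zero set. Then $F_S$ has a component $V\supset W\times E$ such that
\[
V=W\times E\qquad\text{or}\qquad V\subset N\times_YN(\sigma).
\]
\end{proposition}

\begin{proof}
Put $A=\OO_{X,\xi}$, $C=\OO_{X\times Z,(\xi,\zeta)}$ and $L=F\otimes_AC$. Let $\vp_i$ and $\sigma_i$ be the coordinates of $\vp$ and $\sigma$, and put $f_i=\vp_i-\sigma_i\in C$. Then $F_S=L/(f)L$. Set $H=H_1(f;L)$.

We first check that the support of $H$ lies in $N\times_YN(\sigma)$. The module $H$ is the stalk of a coherent sheaf supported on $X\times_YZ$. Let $(a,b)$ be a point of this space. If $\FF$ is flat at $a$, then its pull-back to $X\times Z$ is flat over $Y\times Z$ at $(a,b)$, and the $y_i-\sigma_i$ form a regular sequence on $Y\times Z$. If $\sigma$ is flat at $b$, then $X\times Z\to X\times Y$ is flat at $(a,b)$, and the $\vp_i-y_i$ form a regular sequence on the pull-back of $\FF$ to $X\times Y$. In both cases the higher Koszul homology of $f$ vanishes at $(a,b)$.

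Let $\pp\subset A$ be the prime of $W$. By the local criterion, $N_0$ is the support of $H_1(\vp_1,\dots,\vp_n;F)$. So $\pp$ is a minimal prime of this module, and Lemma~\ref{lem:Koszul}(1) gives $\depth F_\pp<n$.

Let $\fw\subset C$ be the prime of the irreducible germ $W\times E$. It contains the $f_i$. The local homomorphisms $A_\pp\to C_\fw$ and $S_\qq\to(C/\pp C)_\fw$ are flat, since they come from projections, and the closed fibre of the second is Artinian. Two applications of the depth formula for flat homomorphisms \cite[Thm.\,23.3]{Ma} give
\[
\depth L_\fw=\depth F_\pp+\depth(C/\pp C)_\fw=\depth F_\pp+\depth S_\qq\leq n.
\]
If $H_\fw=0$, then $\fw$ is associated to $F_S$ by Lemma~\ref{lem:Koszul}(2), and we take $V=W\times E$. Otherwise, choose a minimal prime $\fv\subset\fw$ of $H$. The two parts of Lemma~\ref{lem:Koszul}, applied to $L_\fv$, show that $\fv$ is associated to $F_S$. Its zero set $V$ lies in the support of $H$.
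\end{proof}

\begin{lemma}
\label{lem:dimension}
If $Z'\subset Z_\zeta$ is a dense irreducible germ, then
\[
\dim(N\times_YZ')<d+\dim Z'.
\]
\end{lemma}

\begin{proof}
Choose functions $w=(w_1,\dots,w_d)$ on $X_\xi$ that restrict to a system of parameters on $N_0$. The map germ $(w,\vp):N\to\C^d\times Y$ is finite, so its image is an analytic germ. By Theorem~\ref{thm:Frisch}, this is a proper subgerm. Let
\[
h=\sum_\alpha h_\alpha(y)\,w^\alpha,\qquad h_\alpha\in R,
\]
be a non-zero function vanishing on it. The map $N\times_YZ'\to\C^d\times Z'$ given by $(a,b)\mapsto(w(a),b)$ is finite as well, and $\sum_\alpha(h_\alpha\circ\sigma)\,w^\alpha$ vanishes on its image. Since $Z'$ is dense, this is a non-zero function on the irreducible germ $\C^d\times Z'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1} in case \emph{(a)}]
Let $V$ be given by Proposition~\ref{prop:dichotomy}, and suppose that $V\neq W\times E$. Then $\dim V>d+\dim E$. Being irreducible, $V$ lies in $N\times_YZ'$ for some irreducible component $Z'$ of $Z_\zeta$. The germ $Z'$ is dense, because $S$ is torsion-free. It contains $E$, so $\dim Z'\leq\dim E+1$, because $\qq$ has height one. Lemma~\ref{lem:dimension} now gives $\dim V\leq d+\dim E$, a contradiction. Hence $W\times E$ is a component of $F_S$. Its prime contains $\qq$, so (iii) fails.
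\end{proof}


\section{Characterization of testing maps}
\label{sec:testing}

We begin with the necessary conditions, for which $Y$ and $\K$ are arbitrary.

\begin{lemma}
\label{lem:necessary}
If $\sigma$ tests flatness, then $R\to S$ is injective and \eqref{eq:star} holds.
\end{lemma}

\begin{proof}
Taking $F=R$ shows that $S$ is torsion-free. For $F=R/\ker(R\to S)$ we again have $F_S=S$, so this $F$ is flat and the kernel is zero. The module $R/\mm$ is not flat, so $S/\mm S$ has torsion. Hence $\mm$ contains a non-zerodivisor of $R$, and $\depth_RS\geq1$.

Suppose that $\depth_RS\geq2$. Let $y_1,\dots,y_e$ generate $\mm$, and let $F$ be the quotient of $R^e$ by the vector $(y_1,\dots,y_e)$. This vector is a non-zero element of $\mm R^e$, so $F$ is not free, and hence not flat. There is an exact sequence $0\to S\to S^e\to F_S\to0$. For a non-zerodivisor $r\in\mm$, the snake lemma identifies $(0:_{F_S}r)$ with $(0:_{S/rS}\mm)$, which is zero. Thus $F_S$ is torsion-free, a contradiction.
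\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\emph{(1), (2a)} and \emph{(2b)}]
Recall that $\depth_RS$ is the minimum of $\depth S_\qq$ over the primes $\qq\supset\mm S$. So, if $S$ satisfies $(S_2)$, then $\depth_RS=1$ is equivalent to $\hgt\mm S=1$. The necessity statements in (1) and (2) now follow from Lemma~\ref{lem:necessary}, and (2a) follows from Theorem~\ref{thm:1}(a).

If $S$ is normal and $R\to S$ is injective, then both rings are domains and $S$ is torsion-free. Moreover, $S_\qq$ is a discrete valuation ring for every $\qq$ of height one. Theorem~\ref{thm:1}(b) completes the proof of (1).

For (2b) we may assume that $\K=\C$. If $F$ is not flat, apply Proposition~\ref{prop:dichotomy} to a prime $\qq\supset\mm S$ with $\depth S_\qq=1$. In neither alternative is $V$ dense, so $F_S$ has torsion.
\end{proof}

For (2c) we need the following observation.

\begin{lemma}
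\label{lem:rank}
Let $V$ be a dense irreducible complex germ over a smooth $Y_\eta$, and suppose that $V\to Y$ has generic rank $\rho<n$. Then the codimension $c$ in $V$ of the fibre over $\eta$ satisfies $1\leq c<\rho$.
\end{lemma}

\begin{proof}
Density gives $c\geq1$. Fibre dimension is upper semicontinuous, with generic value $\dim V-\rho$. So $c\leq\rho$, and if $c=\rho$, then the fibre dimension is constant near the base point. In that case Remmert's rank theorem \cite[\S\,V.6, Thm.\,1]{Lo} shows that $V$ is mapped into an analytic germ of dimension $\rho<n$, contrary to density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\emph{(2c)}]
We may assume that $\K=\C$, and we use the notation of Section~\ref{subsec:smooth}. Suppose that $F$ is not flat but $F_S$ is torsion-free. Among the primes $\qq\supset\mm S$ with $\depth S_\qq\leq1$, choose one whose zero set $E$ has the largest dimension. The component $V$ given by Proposition~\ref{prop:dichotomy} is dense, so it differs from $W\times E$. Therefore
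\begin{equation}
\label{eq:V}
V\subset N\times_YN(\sigma)\qquad\text{and}\qquad\dim V>d+\dim E.
\end{equation}
By Theorem~\ref{thm:Frisch}, the generic rank of $V\to Y$ is less than $n$. By Lemma~\ref{lem:rank}, this rank is $2$, and $n=3$.

Let $Z_1,\dots,Z_k$ be the components of $S$, embedded ones included, and let $\fz_1,\dots,\fz_k$ be their primes. We claim that $V\subset X\times Z_i$ for some $Z_i$ of generic rank less than $3$.

To prove the claim, embed $S$ in the direct sum of the quotients given by a primary decomposition of zero. Filter the $i$-th summand by the annihilators of the powers of $\fz_i$. The successive quotients are torsion-free over $S/\fz_i$, and so embed in finite free $S/\fz_i$-modules. By coherence, these embeddings and filtrations extend to a neighbourhood of $\zeta$. Hence, for $b$ near $\zeta$, a germ that is a non-zerodivisor on every $\OO_{Z_i,b}$ is a non-zerodivisor on $\OO_{Z,b}$. We also take the representatives of $V$ and of the $Z_i$ so small that each attains its generic rank on an open, everywhere dense set.

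Suppose that the claim is false. Then there is a non-empty smooth open set $V_0\subset V$ that avoids $X\times Z_i$ for all $Z_i$ of generic rank less than $3$, and is mapped onto a smooth surface $Y_1=\{u=0\}$ in an open subset of $Y$. For $(a,b)\in V_0$, the function $u\circ\sigma$ vanishes on no branch of any $Z_i$ at $b$, so it is a non-zerodivisor on $\OO_{Z,b}$. By Theorem~\ref{thm:Frisch}, the morphism $Z\times_YY_1\to Y_1$ is flat along its entire fibre over some point of $Y_1$. Take $(a,b)\in V_0$ over that point. By the local criterion for the ideal $(u)$, the map $\sigma$ is flat at $b$. This contradicts \eqref{eq:V}, and proves the claim.

Let $Z_i$ be as in the claim. It is dense, because $S$ is torsion-free. By Lemma~\ref{lem:rank}, its fibre over $\eta$ has an irreducible component $E'$ of dimension $\dim Z_i-1$. Let $\qq'$ be the prime of $E'$. Since $\fz_i$ is associated to $S$, we have
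\[
\depth S_{\qq'}\leq\dim(S/\fz_i)_{\qq'}=1
\]
by \cite[Thm.\,17.2]{Ma}. Thus $\dim E'\leq\dim E$, by the choice of $E$. Now $V\subset N\times_YZ_i$, and Lemma~\ref{lem:dimension} gives $\dim V\leq d+\dim E$, contrary to \eqref{eq:V}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
The fibre over the origin is $\{u=0\}$. A series $\sum_jg_j(y)$, with $g_j$ homogeneous of degree $j$, pulls back to $\sum_ju^jg_j(e^{\lambda_1v},\dots,e^{\lambda_nv})$. The exponentials are algebraically independent, so the pull-back is injective. (This is Osgood's argument.) Hence Theorem~\ref{thm:main}(1) applies.

For a reduced irreducible complex germ $Y_\eta$, compose this map with a germ $(\C^n,0)\to Y_\eta$ of a resolution of singularities. The composite is injective on local rings, and its special fibre contains $\{u=0\}$, so the same theorem applies.

Finally, suppose that $\sigma$ tests flatness and $\dim S\leq1$. By Lemma~\ref{lem:necessary}, $S/\mm S$ is Artinian and $R\subset S$. Then $S$ is finite over $R$, by the Weierstrass preparation theorem, and $n\leq1$.
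\end{proof}


\section{Counterexamples}
\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{thm:main}\emph{(3)}]
Let $n\geq4$, and let $\lambda_4,\dots,\lambda_n\in\R$ be linearly independent over $\Q$. Put
\[
T=\K\{t,r,z\},\qquad S_0=\K\{t,r,z^2\},\qquad S=S_0+(t,r^2)T=S_0\oplus z\,(t,r^2)S_0 .
\]
Then $S$ is a subring of $T$ that is finite over $S_0$. It is therefore a local analytic domain of dimension three. Define $\sigma$ by
\[
y_1=t,\qquad y_2=r,\qquad y_3=zt,\qquad y_i=re^{\lambda_izr}\quad(4\leq i\leq n).
\]
These series lie in $S$, since $re^{\lambda_izr}\in r+r^2T$. Let $F=R\{x\}/(h_2,h_4,\dots,h_n)$, where $x$ is a single variable and
\[
h_2=y_2-xy_1,\qquad h_i=y_i-xy_1e^{\lambda_ixy_3}\quad(4\leq i\leq n).
\]
The ring $F\cong\K\{x,y_1,y_3\}$ has dimension $3<n$, so it is not flat over $R$. We show that $F_S$ is torsion-free and that \eqref{eq:star} holds.
\smallskip

\emph{Step 1: $F_S$ embeds in $\K\{t,z,x\}$.}
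We have $F_S=S\{x\}/I$, where $I$ is generated by the images of $h_2,h_4,\dots,h_n$. In $T\{x\}$ these are $h_2=r-xt$ and
\[
h_i=re^{\lambda_izr}-xte^{\lambda_izxt}=h_2g_i,\qquad
g_i=\sum_{j\geq0}\frac{(\lambda_iz)^j}{j!}\cdot\frac{r^{j+1}-(xt)^{j+1}}{r-xt}.
\]
Modulo $(t,r^2)T\{x\}$, we have $g_i\equiv1+\lambda_izr$. In particular,
\begin{equation}
\label{eq:g4}
g_4-\lambda_4zr\in S\{x\}.
\end{equation}
We claim that $I=h_2T\{x\}\cap S\{x\}$. One inclusion is clear. For the other, suppose that $h_2g\in S\{x\}$, and write $g=g'+zg''$ with $g',g''\in S_0\{x\}$. Since $h_2\in S_0\{x\}$, we get $(r-xt)g''\in(t,r^2)S_0\{x\}$, and hence $g''\in(t,r)S_0\{x\}$. By \eqref{eq:g4},
\[
g\in S\{x\}+zr\,S_0\{x\}=S\{x\}+g_4\,S_0\{x\}.
\]
So $h_2g\in(h_2,h_4)S\{x\}$, as claimed. Thus $F_S$ is a subring of $T\{x\}/(r-xt)=\K\{t,z,x\}$.
\smallskip

\emph{Step 2: $R\to\K\{t,z,x\}$ is injective.}
This homomorphism is given by
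\[
y\mapsto(t,\ xt,\ zt,\ xte^{\lambda_4xzt},\dots,xte^{\lambda_nxzt}).
\]
Give $t$ weight $2$, and give $x$ and $z$ weight $-1$. Then the image of $y_1$ is homogeneous of weight $2$, and the images of the other $y_i$ are homogeneous of weight $1$. Assign these positive weights to the $y_i$. The weighted homogeneous parts of a series in $R$ are polynomials, and their images involve disjoint sets of monomials. It is therefore enough to show that the images of the $y_i$ are algebraically independent. The first three generate the field $\K(t,x,z)=\K(w,x,z)$, where $w=xzt$. The functions $e^{\lambda_iw}$ are algebraically independent over this field, because distinct exponentials $e^{\mu w}$ are linearly independent over the polynomials.

By Steps 1 and 2, $F_S$ is a domain containing $R$, so it is torsion-free. It also follows that $R$ embeds in the domain $S$, so $S$ is torsion-free.
\smallskip

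\emph{Step 3: $\depth_RS=1$.}
The element $y_1=t$ is a non-zerodivisor on $S$, and $zt\in S\setminus tS$, because $z\notin S$. Every $y_i$ lies in $(t,r)T$, so $\mm^2z\subset(t,r^2)T\subset S$. Hence $\mm^2$ annihilates the non-zero class of $zt$ in $S/tS$.
\end{proof}

\begin{remark}
Let $Y$ be a complex manifold and let $\depth_RS=1$. Proposition~\ref{prop:dichotomy} and Theorem~\ref{thm:Frisch} show that, for every non-flat $F$ and every $n$, some component of $F_S$ has generic rank less than $n$ over $Y$. In the example above, $X\times_YZ$ is reduced and irreducible of rank three, and yet it is dense. The failure is thus due entirely to the difference between geometric and algebraic vertical components. Whether this difference also affects the criterion by the $n$-fold tensor power of $F$ is a question raised in \cite[\S\,1]{ABM1}, and our example does not settle it.
\end{remark}

Our second example shows that Theorem~\ref{thm:1} needs one of the assumptions (a) and (b).

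\begin{example}
\label{ex:CM}
Let $R$ be a Cohen--Macaulay domain that is not regular. Choose a system of parameters $p_1,\dots,p_n$, put $z=(z_1,\dots,z_{n-1})$, and set
\[
S'=R[z]_{(\mm,z)}/(p_i-z_ip_n)_{i<n},\qquad S=R\{z\}/(p_i-z_ip_n)_{i<n}.
\]
These are the algebraic and the analytic local ring at a point of the blowing-up of $(p_1,\dots,p_n)$. Let $M$ be a maximal Cohen--Macaulay $R$-module. The $n$ elements $p_i-z_ip_n$ ($i<n$) and $p_n$ generate the same ideal as $p_1,\dots,p_n$, so they form a regular sequence on $M[z]_{(\mm,z)}$. Therefore $M\otimes_RS'$ embeds in $(M\otimes_RS')[1/p_n]$. The latter is a localization of $M$, and so is torsion-free over $R$. Since $S$ is flat over $S'$, the module $M_S$ is torsion-free too.

Taking $M=R$, we see that $S$ is torsion-free and $\hgt\mm S=\hgt p_nS=1$. Taking for $M$ the $n$-th syzygy of $R/\mm$, which is not free, we see that $\sigma$ does not test flatness.
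\end{example}


\section{Algebraic case}
\label{sec:alg}

In this section, Chevalley's lemma takes the place of the flattener. Related descent arguments underlie the valuative criteria of flatness in \cite[\S\,11.8]{EGA} and \cite[Part\,I, \S\,4]{RG}.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Assume (i). If $F$ is flat over $R$, then $F\otimes_RS$ is flat over $S$, and $t$ is a non-zerodivisor on it. Conversely, suppose that $t$ is a non-zerodivisor on $F\otimes_RS$, and let $\bb_j\subset R$ be the inverse image of $t^jS$. Then $\bb_1=\mm$, so Lemma~\ref{lem:descent} shows that $F/\bb_jF$ is flat over $R/\bb_j$ for all $j$. The ideal $\bb_j\widehat R$ is mapped into $t^j\widehat S$, so $\bigcap_j\bb_j\widehat R=0$ by (i).

Chevalley's lemma \cite[Ex.\,8.7]{Ma} states that, in a complete Noetherian local ring, a decreasing sequence of ideals with zero intersection is eventually contained in any given power of the maximal ideal. Hence for each $i$ there is a $j$ with $\bb_j\subset\mm^i\widehat R\cap R=\mm^i$. Thus $F/\mm^iF$ is flat over $R/\mm^i$ for all $i$, and $F$ is flat by the local criterion. This proves (ii).
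\smallskip

Next, let $S$ be essentially of finite type over $R$, and suppose that the kernel $\kk$ of $\widehat R\to\widehat S$ is not zero. Take $A=\widehat R$ and $F=\widehat R/\kk$. For large $i$, the module $F/\mm^iF$ is a non-zero proper quotient of $R/\mm^i$, so $F$ is not flat over $R$.

The ring $D=\widehat R\otimes_RS$ is Noetherian and flat over $S$, so $t$ is a non-zerodivisor on it. Since $\mm^jS\subset t^jS$, we have $D/t^jD=S/t^jS$, and this ring embeds in $\widehat S/t^j\widehat S$. Hence $\kk D\subset\bigcap_jt^jD$. By Krull's intersection theorem, $\kk D$ is annihilated by an element of $1+tD$, and so $\kk D=t\,\kk D$. If $ta\in\kk D$ for some $a\in D$, it follows that $a\in\kk D$. Therefore $t$ is a non-zerodivisor on $D/\kk D=F\otimes_RS$, and (ii) fails.
\smallskip

Finally, blowing-up commutes with the flat base change $R\to\widehat R$. The two blowings-up have the same exceptional divisor, and the same completed local ring $\widehat S$ at $\zeta$. The description of (i) now follows from Lemma~\ref{lem:kernel}, applied to $\widehat R$.
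\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compute}]
Put $Q=(\widetilde M:t)/\widetilde M$ and $G=F_{(y,\pp)}\otimes_{k[y]}\Lambda[t]$. The module $G$ is obtained from $\Lambda[t,x]^q/\widetilde M$ by inverting the images of the polynomials outside $(y,\pp)$. Modulo $t$, these images are the elements of $k[x]\setminus\pp$. So the kernel of $t$ on $G$ is $Q_\pp$. As $Q$ is finite over $\Lambda[x]$, this kernel vanishes exactly when $\fa\not\subset\pp$.

If $F_{(y,\pp)}$ is flat, then $t$ is a non-zerodivisor on $G$. Conversely, if $t$ is a non-zerodivisor on $G$, then it is one on the localization $F_{(y,\pp)}\otimes_RS$, where $R=k[y]_{(y)}$ and $S=k(c_1,\dots,c_{n-1})[t]_{(t)}$. The ring $S$ is the local ring of the blowing-up at the generic point of the exceptional divisor, and $\widehat R$ is a domain. By Theorem~\ref{thm:alg}, $F_{(y,\pp)}$ is flat.
\end{proof}


\end{document}
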